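\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,theorem}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{ex}[defn]{Example}}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mr}{\mathbb R}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mc}{\mathbb C}
\newcommand{\mq}{\mathbb Q}
\newcommand{\hg}{\widehat G}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ml}{{\cal M}_\lambda}
\newcommand{\tp}{\widetilde\Phi}
\newcommand{\supp}{\operatorname{supp}}
\def\bp{\noindent{\bf Proof. \ }}
\def\ep{\hfill$\square$\par\bigskip}

\title{Necessary and sufficient conditions in the extension principle on locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

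\begin{document}
\maketitle

\begin{abstract}
The unitary extension principle of Christensen and Goh gives sufficient conditions for filters and refinable functions to generate a Parseval frame on a locally compact abelian group with nested lattices. We obtain necessary and sufficient conditions, for an arbitrary nested sequence of closed subgroups, one-sided or two-sided, and with no assumption on the filters. They consist of an oblique filter identity, a limit in the frequency domain at fine scales, and a limit in the spatial domain at coarse scales. With one refinable function per level, the union of the subgroups must be dense. Conversely, every sequence with dense union carries a Parseval frame of this type with continuous, compactly supported generators, which are $C^\infty$ if the group is a Lie group.
\end{abstract}

\section{Introduction}

The unitary extension principle (UEP) of Ron and Shen \cite{RS} derives a tight wavelet frame from a matrix identity for a set of filters, and the oblique extension principle \cite{CHS,DHRS} allows a weight in that identity. Christensen and Goh \cite[Theorem 3.5]{CG1} proved a UEP on a locally compact abelian (LCA) group $G$ with nested lattices $\Lambda_{k_0}\subset\Lambda_{k_0+1}\subset\cdots$. Besides the matrix identity, they assume a separation property of the annihilators, and locally uniform convergence of the normalized moduli of the refinable functions to $1$. Lattices were replaced by co-compact subgroups in \cite{CG2}. Recently Redhu, Gumber, F\"uhr and Shukla \cite{RGFS} treated two-sided index sets and an oblique version. All these extension principles are sufficient conditions, and all require co-compact subgroups.

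In this paper we determine exactly when such a system is a Parseval frame (Theorem \ref{main}). The subgroups are only assumed to be closed and nested, so that, for instance, the compact open subgroups of the $p$-adic numbers are allowed. The index $k$ may run through all of $\mz$, each level may have any finite number of refinable functions, and the filters are merely measurable. Every Parseval frame in this setting turns out to satisfy an oblique filter identity, with an essentially unique weight. What remains is one boundary condition at each end of the scale. For lattices of covolume $s_k$ and a single weighted refinable function $\widetilde\phi_k$ per level, with Fourier transform $\tp_k$, these say that $\bigcup_k\Lambda_k$ is dense and that, almost everywhere,
\[
\lim_{k\to\infty}s_k^{-1}|\tp_k(\ga)|^2=1,\qquad
\lim_{k\to-\infty}\sum_{\lambda\in\Lambda_k}|\widetilde\phi_k(x-\lambda)|^2=0 .
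\]
The second limit cannot be replaced by any condition on the moduli of the Fourier transforms of the generators.

We also show that the conditions can be met by well localized functions on every sequence of subgroups with dense union (Theorem \ref{exist}). The B-spline construction in \cite{CG1} needs lattices of index $2$ in one another, with fundamental domains that split accordingly.

Section \ref{s2} collects the facts about LCA groups that we need, and Section \ref{s3} contains the extension principle. Spline constructions are given in Section \ref{s4}, and two examples based on characteristic functions in Section \ref{s5}.

Let us comment on the technique and on related work. The characterizing equations for general translation invariant systems \cite{JL,FL,RGFS} require co-compact subgroups and a local integrability or unconditional convergence hypothesis, and they can fail without such a hypothesis \cite{BRz}. We do not use them. Instead we work with the partial sums of the frame operator. At fine scales their Rayleigh quotients form a submartingale, and at coarse scales their local traces decrease. On $\mr^s$, characterizations are known in the stationary case \cite{RS,SA} and for one-sided nonstationary systems \cite{Han}, and for one-sided sequences of lattices our criterion takes a similar form. The main new points concern two-sided sequences and subgroups that are not co-compact. Other approaches to wavelets on groups with a compact open subgroup can be found in \cite{AES,BB}.

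\section{Preliminaries on LCA groups}\label{s2}

We refer to \cite{HR,ReSt} for background. Throughout, $G$ is a second countable LCA group with Haar measure $\mu_G$ and dual group $\hg$, and $(x,\ga)$ denotes the pairing. The Fourier transform ${\cal F}f(\ga)=\int_Gf(x)(-x,\ga)\,dx$ is normalized to be unitary on $L^2$. We write $T_yf(x)=f(x-y)$ and ${\cal M}_yF(\ga)=(y,\ga)F(\ga)$, so that ${\cal F}T_y={\cal M}_{-y}{\cal F}$. The Fourier transforms of $f,\phi,\psi$ are denoted by $F,\Phi,\Psi$, and $|\cdot|$ is the $\ell^2$-norm of a vector.

Let $\Lambda$ be a closed subgroup with a Haar measure $\mu_\Lambda$, which is counting measure if $\Lambda$ is discrete. We give $\hg/\Lambda^\bot\cong\widehat\Lambda$ the dual measure, and $\Lambda^\bot$ the Haar measure for which Weil's formula $\int_{\hg}=\int_{\hg/\Lambda^\bot}\int_{\Lambda^\bot}$ holds. If $\Lambda$ is co-compact, then $\Lambda^\bot$ is discrete and its points have mass $1/s(\Lambda)$, where the covolume $s(\Lambda)$ is the measure of $G/\Lambda$. We identify $\Lambda^\bot$-periodic functions and sets with functions on, and subsets of, $\hg/\Lambda^\bot$.

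For column vectors $U,V$ of functions, put
\[
[U,V](\ga):=\int_{\Lambda^\bot}U(\ga+\omega)V(\ga+\omega)^*\,d\omega .
\]
For $F,\Phi\in L^2(\hg)$ the function $\lambda\mapsto\la\ml\Phi,F\ra$ is the inverse Fourier transform of $[\Phi,F]\in L^1(\widehat\Lambda)$. Hence, with both sides possibly infinite,
\begin{equation}\label{planch}
\int_\Lambda|\la F,\ml\Phi\ra|^2\,d\lambda=\int_{\hg/\Lambda^\bot}|[\Phi,F]|^2\,d\ga .
\end{equation}

Now let $\Phi\in L^2(\hg)^r$ and $A:=[\Phi,\Phi]$, and let $\Pi(\ga)$ be the orthogonal projection onto the range of $A(\ga)$. Put $E:=A^{-1/2}\Phi$, where the inverse is taken on this range and is zero on its complement. Since $[(I-\Pi)\Phi,(I-\Pi)\Phi]=0$, we have $\Phi=A^{1/2}E$ a.e., and $[E,E]=\Pi$. Thus, for a.e.\ $\ga$, all $h\in L^2(\ga+\Lambda^\bot)$ and all $z\in\mc^r$,
\begin{equation}\label{E}
[\Phi,h]=A^{1/2}[E,h],\quad |[E,h]|^2\le[h,h],\quad [E,z^*E]=\Pi z,\quad [z^*E,z^*E]=|\Pi z|^2 .
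\end{equation}
In particular, every $F\in L^2(\hg)$ has the orthogonal decomposition
\begin{equation}\label{split}
F=b^*E+F',\qquad b:=[E,F],\quad [\Phi,F']=0 .
\end{equation}

By a {\it form} on a Hilbert space we mean a lower semicontinuous map $Q$ into $[0,\infty]$ that is finite exactly on a linear subspace and is a quadratic form there. The integrals of squares that occur below are forms by Fatou's lemma, and sums and increasing limits of forms are forms. If $Q\le C\|\cdot\|^2$ on a dense set, then this holds everywhere and we call $Q$ {\it bounded}. A bounded form is continuous and is given by a positive operator, so it can be written as $\sum_i|\la\cdot,F_i\ra|^2$. A {\it weight} is a $\Lambda^\bot$-periodic Borel function whose values are positive semidefinite matrices. The next two lemmas are standard fiberization arguments, cf.\ \cite{BRo}.

\begin{lemma}\label{rep}
Let $Q$ be a bounded form on $L^2(\hg)$ that is invariant under $\ml$ for $\lambda\in\Lambda$, and vanishes on every $F$ with $[\Phi,F]=0$. Then there is a weight $\Theta$ such that $Q(F)=\int_{\hg/\Lambda^\bot}|\Theta^{1/2}[\Phi,F]|^2$.
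\end{lemma}

\bp By \eqref{split}, $Q(F)=Q(b^*E)$ with $b=[E,F]$. The bounded form $b\mapsto Q(b^*E)$ on $L^2(\widehat\Lambda;\mc^r)$ is invariant under multiplication by characters. Its operator therefore commutes with $L^\infty(\widehat\Lambda)$, so it is multiplication by a positive semidefinite matrix function $B$. Take $\Theta=A^{-1/2}BA^{-1/2}$. \ep

\begin{lemma}\label{fib}
Let $Q(F)=\int_{\hg/\Lambda^\bot}q(\ga;F)\,d\ga$, where $q(\ga;\cdot)$ is a form on $L^2(\ga+\Lambda^\bot)$. If $Q\le C\|\cdot\|^2$, then $q(\ga;\cdot)\le C\|\cdot\|^2$ for a.e.\ $\ga$, and $Q$ determines $q(\ga;\cdot)$ for a.e.\ $\ga$.
\end{lemma}

\bp Choose a countable set ${\cal C}\subset C_c(\hg)$ such that each element of $C_c(\hg)$ is a uniform limit of elements of ${\cal C}$ supported in one compact set. The restrictions of ${\cal C}$ to any coset are dense in $L^2$ of that coset. For periodic Borel sets $Y$ we have $Q(\chi_YF)=\int_Yq(\ga;F)\,d\ga$. So, outside one null set, $q(\ga;F)$ is determined by $Q$ and is at most $C[F,F](\ga)$ for all $F\in{\cal C}$. The claims follow by density. \ep

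\begin{lemma}\label{trace}
Let $\phi\in L^2(G)^r$, let $K\subset G$ be a relatively compact Borel set, and let $\{e_n\}$ be an orthonormal basis for $L^2(K)$. Then
\[
\sum_n\int_\Lambda|\la e_n,T_\lambda\phi\ra|^2\,d\lambda=\int_K\int_\Lambda|\phi(x-\lambda)|^2\,d\lambda\,dx<\infty .
\]
\end{lemma}

\bp Both sides equal $\int_\Lambda\|\chi_KT_\lambda\phi\|^2d\lambda=\int_G|\phi(y)|^2\mu_\Lambda(\Lambda\cap(K-y))\,dy$, and $\mu_\Lambda(\Lambda\cap(K-y))\le\mu_\Lambda(\Lambda\cap\overline{K-K})$. \ep

\section{The extension principle}\label{s3}

\noindent{\bf General setup:} Let $\{\Lambda_k\}_{k\in\mz}$ be closed subgroups of $G$ with $\Lambda_k\subseteq\Lambda_{k+1}$, each with a Haar measure. Put
\[
N_k:=\Lambda_k^\bot,\qquad N:=\bigcap_kN_k,\qquad D_k:=N_k/N_{k+1},
\]
and let $[\cdot,\cdot]_k$ be the bracket associated with $\Lambda_k$. The quotients $N_k/N_j$, $j\ge k$, carry the measures given by Weil's formula. For each $k$, let $\Phi_k$ be a column of $r_k<\infty$ functions in $L^2(\hg)$, and let $\Psi_k$ be a column of at most countably many functions $\Psi_k^{(m)}\in L^2(\hg)$. We assume that
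\begin{equation}\label{ref}
\Phi_k=H_{k+1}\Phi_{k+1},\qquad \Psi_k=G_{k+1}\Phi_{k+1}\qquad\mbox{a.e.}
\end{equation}
for some $N_{k+1}$-periodic Borel matrix functions $H_{k+1},G_{k+1}$, the {\it filters}. Put $A_k:=[\Phi_k,\Phi_k]_k$ and
\[
W_k(F):=\sum_m\int_{\Lambda_k}|\la F,\ml\Psi_k^{(m)}\ra|^2\,d\lambda=\int_{\hg/N_k}|[\Psi_k,F]_k|^2\,d\ga .
\]
The system
\begin{equation}\label{sys}
\{\ml\Psi_k^{(m)}\}_{k\in\mz,\ \lambda\in\Lambda_k,\ m}
\end{equation}
is a {\it Parseval frame} if $\sum_kW_k(F)=\|F\|^2$ for all $F\in L^2(\hg)$. Equivalently, the translates $T_\lambda\psi_k^{(m)}$ form a Parseval frame for $L^2(G)$.

\medskip
Other index sets are special cases. The one-sided system
\begin{equation}\label{one}
\{\ml\Phi_{k_0}\}_{\lambda\in\Lambda_{k_0}}\cup\{\ml\Psi_k^{(m)}\}_{k\ge k_0,\ \lambda\in\Lambda_k,\ m}
\end{equation}
of \cite{CG1} is obtained by putting $\Lambda_k=\Lambda_{k_0}$ and $\Phi_k=0$ for $k<k_0$, with $\Psi_{k_0-1}=\Phi_{k_0}$ and no lower wavelets. If there is a last level $k_1$, we put $\Lambda_k=\Lambda_{k_1}$ and $\Phi_k=\Phi_{k_1}$ for $k\ge k_1$, with no wavelets on these levels. Note also that $N=\{0\}$ if and only if $\bigcup_k\Lambda_k$ is dense.

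Given $N_k$-periodic $r_k\times r_k$ weights $\Theta_k$, put $\tp_k:=\Theta_k^{1/2}\Phi_k$ and
\[
Q_k(F):=\int_{\hg/N_k}|[\tp_k,F]_k|^2\,d\ga,\qquad R_k^F:=\frac{|[\tp_k,F]_k|^2}{[F,F]_k},
\]
with $0/0=0$. For fixed $k$ and $\ga$, call a function $a$ on $D_k$ {\it admissible} if $a(\nu)=A_{k+1}(\ga+\nu)^{1/2}b(\nu)$ for some $b\in L^2(D_k;\mc^{r_{k+1}})$. We will consider an oblique identity, an upper condition and a lower condition.

\begin{itemize}
\item[(O)] For every $k$, a.e.\ $\ga$ and every admissible $a$,
\begin{multline*}
\Big|\Theta_k(\ga)^{1/2}\int_{D_k}H_{k+1}(\ga+\nu)a(\nu)\,d\nu\Big|^2+\Big|\int_{D_k}G_{k+1}(\ga+\nu)a(\nu)\,d\nu\Big|^2\\
=\int_{D_k}|\Theta_{k+1}(\ga+\nu)^{1/2}a(\nu)|^2\,d\nu .
\end{multline*}
\item[(U)] For every $F\in C_c(\hg)$, $\ \lim_{k\to\infty}R_k^F=1$ a.e.\ on $\{F\ne0\}$.
\item[(L)] For every compact set $S\subseteq\hg$,
\[
\Delta_{k,S}(x):=\int_{\Lambda_k}|{\cal F}^{-1}(\chi_S\tp_k)(x-\lambda)|^2\,d\lambda\to0\quad\mbox{a.e., as }k\to-\infty .
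\]
\end{itemize}

We will see that the integrals in (O) converge, and that (L) is meaningful once (O) and (U) hold. For lattices, $D_k$ consists of $d_k=|\Lambda_{k+1}/\Lambda_k|$ points of mass $1/d_k$. By polarization, (O) then says that for $\nu\in D_k$ and a.e.\ $\ga$,
\begin{equation}\label{oep}
H_{k+1}(\ga)^*\Theta_k(\ga)H_{k+1}(\ga+\nu)+G_{k+1}(\ga)^*G_{k+1}(\ga+\nu)=d_k\delta_{\nu,0}\Theta_{k+1}(\ga)
\end{equation}
as a pairing between the ranges of $A_{k+1}(\ga)$ and $A_{k+1}(\ga+\nu)$. The matrix condition $P_k^*P_k=d_kI$ of \cite{CG1} is \eqref{oep} with all weights equal to $1$ and without the restriction to these ranges.

The first lemma passes from one level to the next.

\begin{lemma}\label{step}
Condition {\rm(O)} implies that $Q_{k+1}=Q_k+W_k$ for all $k$. The converse holds if the forms $Q_k$ are bounded.
\end{lemma}

\bp Fix $k$. For $h\in L^2(\ga+N_k)$ put $a_h(\nu):=[\Phi_{k+1},h]_{k+1}(\ga+\nu)$. For a.e.\ $\ga$, the functions $a_h$ are exactly the admissible ones. Indeed, let $E$ be associated with $\Phi_{k+1}$ and $\Lambda_{k+1}$. By \eqref{E}, $a_h=A_{k+1}^{1/2}b$ with $b=[E,h]_{k+1}\in L^2(D_k;\mc^{r_{k+1}})$, and a given $b$ is realized by $h=b^*E$. By \eqref{ref} and Weil's formula,
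\begin{equation}\label{br}
[\Phi_k,h]_k(\ga)=\int_{D_k}H_{k+1}(\ga+\nu)a_h(\nu)\,d\nu,\quad
[\Psi_k,h]_k(\ga)=\int_{D_k}G_{k+1}(\ga+\nu)a_h(\nu)\,d\nu,
\end{equation}
with absolute convergence in each component. So the two sides of (O) are forms in $h$. When $h$ is the restriction of $F$, their integrals over $\hg/N_k$ are $Q_k(F)+W_k(F)$ and $Q_{k+1}(F)$. This proves the first claim, and Lemma \ref{fib} gives the second. \ep

Under (O) the forms $Q_k$ increase with $k$. We denote their limits by $Q_\infty$ and $Q_{-\infty}$.

\begin{lemma}\label{up}
Assume {\rm(O)}, and let $F\in L^2(\hg)$.
\begin{itemize}
\item[{\rm(i)}] If $\limsup_{k\to\infty}R_k^F\le C$ a.e.\ on $\{F\ne0\}$, then $Q_\infty(F)\le C\|F\|^2$.
\item[{\rm(ii)}] If $Q_\infty\le C\|\cdot\|^2$, then $R_k^F$ converges a.e.\ on $\{F\neq0\}$ to a function $R^F\le C$, and $Q_\infty(F)=\int R^F|F|^2$.
\end{itemize}
Consequently {\rm(U)} is equivalent to $Q_\infty=\|\cdot\|^2$, and $C_c(\hg)$ may be replaced in {\rm(U)} by any dense subspace of $L^2(\hg)$.
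\end{lemma}

\bp For every $N_k$-periodic Borel set $Y\subseteq\hg$, Weil's formula gives
\begin{equation}\label{loc}
Q_k(\chi_YF)=\int_YR_k^F|F|^2\,d\ga .
\end{equation}

(i) Let $Y_k:=\{R_k^F\le C+\epsilon\}$. Then $\chi_{Y_k}F\to F$ in $L^2(\hg)$. For fixed $j$, lower semicontinuity, monotonicity and \eqref{loc} yield
\[
Q_j(F)\le\liminf_{k\to\infty}Q_j(\chi_{Y_k}F)\le\liminf_{k\to\infty}Q_k(\chi_{Y_k}F)\le(C+\epsilon)\|F\|^2 .
\]

(ii) The $\sigma$-algebras of $N_k$-periodic Borel sets increase with $k$. By \eqref{loc} and $Q_k\le Q_{k+1}$, the functions $R_k^F$ form a submartingale for the finite measure $|F|^2d\ga$. They lie between $0$ and $C$ by Lemma \ref{fib}. Doob's convergence theorem and dominated convergence give the claim.

If $R_k^F\to1$ for $F$ in a dense subspace, then (i) gives $Q_\infty\le\|\cdot\|^2$, and (ii) gives equality on that subspace, hence everywhere. Conversely, if $Q_\infty=\|\cdot\|^2$, then $R^F\le1$ and $\int R^F|F|^2=\|F\|^2$, so $R^F=1$ for every $F$. \ep

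The test functions in (U) can be removed whenever $N$ is discrete. In that case fix a compact neighborhood $\Omega$ of $0$ with $\Omega\cap N=\{0\}$, and put
\begin{equation}\label{vk}
\Omega_k:=\Omega\cap N_k,\qquad v_k(\ga):=\mu_{N_k}(\Omega_k)^{-1/2}\int_{\Omega_k}\tp_k(\ga+\omega)\,d\omega .
\end{equation}
By compactness, $\Omega_k$ eventually lies in any given neighborhood of $0$. If some $\Lambda_k$ is co-compact, then $N$ is discrete and $\Omega_k=\{0\}$ for large $k$, so that
\[
v_k=s_k^{-1/2}\tp_k,\qquad s_k:=s(\Lambda_k).
\]

\begin{lemma}\label{expl}
Assume {\rm(O)}.
\begin{itemize}
\item[{\rm(i)}] If {\rm(U)} holds and $r:=\liminf_{k\to\infty}r_k<\infty$, then $N$ has at most $r$ elements.
\item[{\rm(ii)}] If $N$ is discrete, then {\rm(U)} is equivalent to
\begin{equation}\label{U'}
\lim_{k\to\infty}v_k(\ga)^*v_k(\ga+\alpha)=\delta_{\alpha,0}\quad\mbox{for all }\alpha\in N\mbox{ and a.e.\ }\ga .
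\end{equation}
\end{itemize}
\end{lemma}

\bp (i) Let $\alpha_1,\dots,\alpha_n\in N$ be distinct. Choose a nonempty, relatively compact, open set $O$ whose translates $O+\alpha_i$ are disjoint, and let $F_i:=\chi_{O+\alpha_i}$. On each coset of $N_k$ the $F_i$ are orthogonal and have the same norm. The form $h\mapsto|[\tp_k,h]_k(\ga)|^2$ has rank at most $r_k$, and it is bounded by $\|h\|^2$ by Lemmas \ref{up} and \ref{fib}. Hence $\sum_i|[\tp_k,F_i]_k|^2\le r_k[F_1,F_1]_k$. Integration gives $\sum_iQ_k(F_i)\le r_k\|F_1\|^2$, and letting $k\to\infty$ gives $n\le r$.

(ii) Let ${\cal D}$ be the space of bounded, compactly supported Borel functions that are locally constant outside a closed null set. It is dense in $L^2(\hg)$, because all but countably many metric balls with a given center have a null boundary. Let $F\in{\cal D}$. Since $N$ is countable, for a.e.\ $\ga$ the function $F$ is constant near every point of $\ga+N$. Fix such a $\ga$ with $F(\ga)\neq0$. The compact set $\supp F-\ga$ meets $N$ in finitely many points $\alpha$. For large $k$, its intersection with $N_k$ is covered by the disjoint sets $\alpha+\Omega_k$, and $F(\ga+\cdot)$ is constant on each of them. Therefore, for all large $k$,
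\begin{equation}\label{Rv}
R_k^F(\ga)=\frac{\big|\sum_{\alpha\in N}\overline{F(\ga+\alpha)}\,v_k(\ga+\alpha)\big|^2}{\sum_{\alpha\in N}|F(\ga+\alpha)|^2}.
\end{equation}
By Lemma \ref{up}, \eqref{U'} thus implies (U). Conversely, assume (U) and let $\alpha\in N\setminus\{0\}$. Cover $\hg$ by countably many relatively compact balls $O$ with null boundary and $(O-O)\cap N=\{0\}$. Applying \eqref{Rv} to $\chi_O+z\chi_{O+\alpha}$ gives $|v_k(\ga)+\bar zv_k(\ga+\alpha)|^2\to1+|z|^2$ a.e.\ on $O$. Take $z=0,\pm1,\pm i$ and polarize. If $N=\{0\}$, only $z=0$ is needed. \ep

We turn to the other end of the scale.

\begin{lemma}\label{low}
Assume {\rm(O)} and $Q_\infty\le C\|\cdot\|^2$, and write $Q_{-\infty}=\sum_i|\la\cdot,F_i\ra|^2$. For every compact $S\subseteq\hg$ the entries of $\chi_S\tp_k$ belong to $L^2(\hg)$, and
\begin{equation}\label{diag}
\Delta_{k,S}\downarrow\sum_i|{\cal F}^{-1}(\chi_SF_i)|^2\quad\mbox{a.e., as }k\to-\infty .
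\end{equation}
Thus {\rm(L)} is equivalent to $Q_{-\infty}=0$.

Suppose in addition that for all sufficiently negative $k$, either $\Lambda_k$ is discrete or $\Theta_k$ is bounded. Then \eqref{diag} also holds for $S=\hg$, and {\rm(L)} is equivalent to
\begin{equation}\label{L'}
\Delta_k(x):=\int_{\Lambda_k}|\widetilde\phi_k(x-\lambda)|^2\,d\lambda\to0\quad\mbox{a.e., as }k\to-\infty,\qquad\widetilde\phi_k:={\cal F}^{-1}\tp_k .
\end{equation}
\end{lemma}

\bp Lemma \ref{fib} and \eqref{E} give $A_k^{1/2}\Theta_kA_k^{1/2}\le CI$. Taking traces, we get $\int_{N_k}|\tp_k(\ga+\omega)|^2d\omega\le Cr_k$. Hence $|\tp_k|$ is square integrable on compact sets. If $\Lambda_k$ is discrete, then $\hg/N_k$ has measure $1$ and
\begin{equation}\label{norm}
\|\tp_k\|^2\le Cr_k .
\end{equation}
If $\Theta_k$ is bounded, then $|\tp_k|\in L^2(\hg)$ as well. So in all the cases considered, \eqref{planch} and Lemma \ref{trace} apply to $\chi_S\tp_k$ and give
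\[
\int_K\Delta_{k,S}\,dx=\sum_nQ_k(\chi_S\widehat{e_n})<\infty
\]
for every relatively compact Borel set $K$. It follows that $\Delta_{k,S}$ decreases a.e.\ as $k\to-\infty$. By dominated convergence, the integral of its limit over $K$ is
\[
\sum_nQ_{-\infty}(\chi_S\widehat{e_n})=\sum_i\int_K|{\cal F}^{-1}(\chi_SF_i)|^2dx .
\]
This proves \eqref{diag}, and the equivalences follow. \ep

We can now state the main result.

\begin{thm}\label{main}
In the general setup, the system \eqref{sys} is a Parseval frame for $L^2(\hg)$ if and only if there are weights $\Theta_k$ that satisfy {\rm(O)}, {\rm(U)} and {\rm(L)}. The weights are then unique on the ranges of the matrices $A_k$; in fact,
\begin{equation}\label{theta}
A_k\Theta_kA_k(\ga)=A_k(\ga)-\sum_{j\ge k}\int_{N_k/N_j}\big([\Psi_j,\Phi_k]_j^*\,[\Psi_j,\Phi_k]_j\big)(\ga+\nu)\,d\nu .
\end{equation}
If some $\Lambda_k$ is co-compact, {\rm(U)} may be replaced by \eqref{U'}. If $r=\liminf_{k\to\infty}r_k$ is finite, {\rm(U)} may be replaced by the conditions $|N|\le r$ and \eqref{U'}.
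\end{thm}

\bp Assume (O), (U) and (L). By Lemma \ref{step}, $Q_l=Q_k+\sum_{k\le j<l}W_j$ for $k<l$. Lemma \ref{up} gives $Q_\infty=\|\cdot\|^2$, and Lemma \ref{low} gives $Q_{-\infty}=0$. Hence $\sum_jW_j=\|\cdot\|^2$.

Conversely, let \eqref{sys} be a Parseval frame. For each $k$ consider the bounded form
\begin{equation}\label{tail}
\sum_{j<k}W_j=\|\cdot\|^2-\sum_{j\ge k}W_j .
\end{equation}
The right-hand side is invariant under $\ml$ for $\lambda\in\Lambda_k$, because $\Lambda_k\subseteq\Lambda_j$ for $j\ge k$. The left-hand side vanishes at every $F$ with $[\Phi_k,F]_k=0$, because repeated use of \eqref{br} gives $[\Psi_j,F]_j=0$ for $j<k$. By Lemma \ref{rep} there is a weight $\Theta_k$ for which \eqref{tail} equals $Q_k$. Then $Q_{k+1}=Q_k+W_k$, $Q_\infty=\|\cdot\|^2$ and $Q_{-\infty}=0$. Lemmas \ref{step}, \ref{up} and \ref{low} yield (O), (U) and (L).

For any weights that satisfy the three conditions, the first paragraph shows that $Q_k=\|\cdot\|^2-\sum_{j\ge k}W_j$. Evaluate this at $F=\chi_Yz^*\Phi_k$, where $Y$ is $N_k$-periodic and $z\in\mc^{r_k}$. Since $[\Phi_k,F]_k=\chi_YA_kz$, $[F,F]_k=\chi_Yz^*A_kz$ and $[\Psi_j,F]_j=\chi_Y[\Psi_j,\Phi_k]_jz$ for $j\ge k$, we obtain \eqref{theta}. The last two statements follow from Lemma \ref{expl}. \ep

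When the filter identity holds but the boundary conditions may fail, we can still compute the frame operator. The rank bound below extends the observation of de Boor, DeVore and Ron \cite{BDR} that a nonstationary sequence of principal shift-invariant spaces on $\mr^s$ has an intersection of dimension at most one.

\begin{prop}\label{defect}
Assume {\rm(O)} and that $\bigcup_k\Lambda_k$ is dense, and let $w:=\limsup_{k\to\infty}|v_k|^2$. Then $Q_\infty$ is bounded if and only if $w\in L^\infty(\hg)$. In that case $|v_k|^2\to w$ a.e., and with $F_i$ as in Lemma {\rm\ref{low}},
\begin{equation}\label{fo}
\sum_{k\in\mz}W_k(F)=\int_{\hg}w|F|^2\,d\ga-\sum_i|\la F,F_i\ra|^2,\qquad F\in L^2(\hg).
\end{equation}
If moreover $\bigcap_k\Lambda_k=\{0\}$, then at most $\liminf_{k\to-\infty}r_k$ functions $F_i$ are needed.
\end{prop}

\bp By \eqref{Rv}, for $F\in{\cal D}$ and a.e.\ $\ga$ with $F(\ga)\ne0$ we have $R_k^F(\ga)=|v_k(\ga)|^2$ for large $k$. Lemma \ref{up} then gives the first claim, the convergence, and $Q_\infty(F)=\int w|F|^2$ on ${\cal D}$, hence everywhere. Since $\sum_kW_k=Q_\infty-Q_{-\infty}$, \eqref{fo} follows.

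Now let $\bigcap_k\Lambda_k=\{0\}$ and $r:=\liminf_{k\to-\infty}r_k<\infty$. It suffices to show that any $r+1$ of the functions $F_i$, say $F_0,\dots,F_r$, are linearly dependent. Let $k$ be such that $r_k=r$, and let $E$ be associated with $\Phi_k$ and $\Lambda_k$. As $Q_{-\infty}\le Q_k$, each $F_i$ is orthogonal to all $F$ with $[\Phi_k,F]_k=0$. By \eqref{split}, $F_i=b_i^*E$ with $b_i$ an $N_k$-periodic function with values in $\mc^r$. Hence
\[
\det\big(F_i(\ga+\omega_l)\big)_{i,l=0}^r=0\quad\mbox{for a.e.\ }\ga,
\]
whenever $\omega_0,\dots,\omega_r\in N_k$. The union of these groups $N_k$ is dense in $\hg$. Since translation is continuous on $L^2(\hg)$, passing to a.e.\ convergent subsequences extends the identity to all $\omega_l\in\hg$. By Fubini's theorem, $\det(F_i(\ga_l))=0$ a.e.\ on $\hg^{\,r+1}$. The squared $L^2$-norm of this determinant is $(r+1)!$ times the Gram determinant of $F_0,\dots,F_r$, which therefore vanishes. \ep

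For one-sided systems we have $Q_{-\infty}=0$. So Lemmas \ref{up} and \ref{expl} and Proposition \ref{defect} give the following form of the UEP.

\begin{cor}\label{uep}
Let $r_k=1$, and assume that {\rm(O)} holds with $\Theta_k=1$. Then \eqref{one} is a Parseval frame if and only if $\bigcup_k\Lambda_k$ is dense and $|v_k|\to1$ a.e. If the union is dense, \eqref{one} is a frame if and only if $w$ and $1/w$ are essentially bounded, and the optimal frame bounds are $\operatorname{ess\,inf}w$ and $\operatorname{ess\,sup}w$.
\end{cor}

This contains \cite[Theorem 3.5]{CG1}. The separation hypothesis there forces $N=\{0\}$, and the convergence hypothesis says that $|v_k|^2=s_k^{-1}|\Phi_k|^2\to1$ locally uniformly.

For lattices and one refinable function per level, the weights in Theorem \ref{main} can be read off from the filters. They are the analogues of the fundamental function of \cite{RS}. With $0\cdot\infty=0$, put
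\begin{equation}\label{fund}
\Theta_k:=\chi_{\{A_k\ne0\}}\sum_{j<k}\frac{s_k}{s_j}\,|G_{j+1}|^2\prod_{i=j+2}^k|H_i|^2 .
\end{equation}

\begin{cor}\label{lat}
Let the $\Lambda_k$ be lattices, let $r_k=1$, and define $\Theta_k$ by \eqref{fund}. Then \eqref{sys} is a Parseval frame if and only if the following hold:
\begin{itemize}
\item[{\rm(i)}] $\bigcup_k\Lambda_k$ is dense in $G$;
\item[{\rm(ii)}] $\sum_ks_k^{-1}|\Psi_k|^2=1$ a.e.;
\item[{\rm(iii)}] \eqref{oep} holds for all $k$ and $\nu\ne0$, at a.e.\ $\ga$ with $A_{k+1}(\ga)A_{k+1}(\ga+\nu)\ne0$;
\item[{\rm(iv)}] $\sum_{\lambda\in\Lambda_k}|\widetilde\phi_k(x-\lambda)|^2\to0$ a.e., as $k\to-\infty$.
\end{itemize}
\end{cor}

\bp By \eqref{ref} and \eqref{fund},
\begin{equation}\label{cald}
s_k^{-1}\Theta_k|\Phi_k|^2=\sum_{j<k}s_j^{-1}|\Psi_j|^2 .
\end{equation}
Assume (i)--(iv). By (ii) and periodicity, $\Theta_k$ is finite a.e. Since $d_k=s_k/s_{k+1}$, and $H_{k+1}=0$ where $A_k=0\neq A_{k+1}$, the case $\nu=0$ of \eqref{oep} follows from \eqref{fund}. So (iii) gives (O). Next, (i), (ii) and \eqref{cald} give \eqref{U'}, and (iv) is \eqref{L'}. Theorem \ref{main} applies.

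Conversely, let \eqref{sys} be a Parseval frame, with weights $\Theta_k'$ from Theorem \ref{main}. Then (i) holds. Put $u_k:=s_k^{-1}\Theta_k'|\Phi_k|^2$. The case $\nu=0$ of \eqref{oep} gives $u_{k+1}=u_k+s_k^{-1}|\Psi_k|^2$. We claim that $\int u_k\to0$ as $k\to-\infty$. If $s_k\to\infty$, this follows from \eqref{norm}. Otherwise $\Lambda_k$ is constant for sufficiently negative $k$. Then $s_k\int u_k$ is the integral of $\Delta_k$ (formed with $\Theta_k'$) over a fixed fundamental domain, and it tends to $0$ by Lemma \ref{low}. Thus $u_k$ equals \eqref{cald}, so $\Theta_k'=\Theta_k$ a.e.\ on $\{A_k\ne0\}$. Now (ii), (iii) and (iv) follow from \eqref{U'}, \eqref{oep} and \eqref{L'}. \ep

The next example shows that (iv) does not follow from (i)--(iii), and that it cannot be expressed in terms of the moduli of the Fourier transforms.

\begin{ex}\label{gauss}
Let $G=\mr$ and $\Lambda_k=2^{-k}\mz$, and let $g(\ga)=2^{1/4}e^{-\pi\ga^2}$, so that $\|g\|=1$ and ${\cal F}g=g$. Put
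\[
\Phi_k:=\frac{g}{[g,g]_k^{1/2}},\quad H_{k+1}:=\Big(\frac{[g,g]_{k+1}}{[g,g]_k}\Big)^{1/2},\quad G_{k+1}(\ga):=e^{-2\pi i2^{-k-1}\ga}H_{k+1}(\ga+2^k).
\]
Then $A_k=1$ and $H_{k+1}(\ga)^2+H_{k+1}(\ga+2^k)^2=2$, so \eqref{oep} holds with $\Theta_k=1$, and $\|\Phi_k\|=\|\Psi_k\|=1$. The function
\[
s_k^{-1}|\Phi_k(\ga)|^2=g(\ga)^2\Big/\sum_{n\in\mz}g(\ga+2^kn)^2
\]
tends to $1$ locally uniformly as $k\to\infty$, and to $0$ uniformly as $k\to-\infty$. So the hypotheses of \cite{CG1} hold for every starting level, and (i)--(iii) of Corollary \ref{lat} hold. However, $Q_k(g)=\|g\|^2$ for all $k$. By Proposition \ref{defect}, $Q_{-\infty}=|\la\cdot,g\ra|^2$, and \eqref{sys} is an orthonormal basis for the orthogonal complement of $g$. In particular the rank bound is attained, and $\Delta_k\downarrow g^2$.

Now put $x_k:=0$ for $k\ge0$ and $x_{-n}:=\sum_{0\le2i<n}4^i$ for $n\geq1$. Replace $\phi_k,\psi_k$ by $T_{x_k}\phi_k,T_{x_k}\psi_k$. Since $x_k-x_{k+1}\in\Lambda_{k+1}$, both filters are multiplied by the same $N_{k+1}$-periodic character. So \eqref{oep} and \eqref{U'} persist, and the moduli of $\Phi_k,\Psi_k,H_k,G_k$ do not change. The distance from $x_{-n}$ to $\Lambda_{-n}$ is $(2^n\pm1)/3$. The function $\Delta_k$ has integral $1$ over a period and dominates $g^2$. Hence, for all $R,R'>0$ and sufficiently negative $k$,
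\[
\int_{-R}^R\Delta_k(x-x_k)\,dx\le1-\int_{-R'}^{R'}g(x)^2\,dx .
\]
Thus the new system satisfies \eqref{L'}, and it is an orthonormal basis for all of $L^2(\mr)$. \ep
\end{ex}

\section{Spline generated systems}\label{s4}

By Theorem \ref{main}, a Parseval frame with $r_k=1$ can exist only if $\bigcup_k\Lambda_k$ is dense. In this section we assume density and nothing else. Our refinable functions are infinite convolutions of probability measures, and they extend the B-splines of \cite{Dah,T} that are used in \cite{CG1}. On Euclidean spaces, convolution powers were used for general dilation matrices in \cite{GR}, nonnegative filters were treated in \cite{CPSS}, and nonstationary $C^\infty$ frames were constructed in \cite{HS}. For an arbitrary sequence of subgroups, the main difficulty is to make the convolution converge with compact support.

Choose an open subgroup $G'$ of $G$ and an index $k_0$ such that $\Gamma_k:=\Lambda_k\cap G'$ is co-compact in $G'$ for $k\ge k_0$. If $\Lambda_{k_0}$ is co-compact, we take $G'=G$. In general, let $G'$ be generated by a compact symmetric neighborhood $U$ of $0$. The union of the $\Gamma_k$ is dense in $G'$, so by compactness $U+U\subseteq\Gamma_k+U$ for large $k$, and then $G'=\Gamma_k+U$. Thus every large $k_0$ will do. We give $\Gamma_k$ the restriction of $\mu_{\Lambda_k}$, and in this section $s_k$ is the covolume of $\Gamma_k$ in $G'$.

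\begin{lemma}\label{len}
There is a continuous, symmetric, subadditive function $\ell:G\to[0,1]$ such that the sets $B_t:=\{\ell<t\}$, $0<t<1$, are relatively compact and form a neighborhood base at $0$, and $\log(1/\mu_G(B_t))=O(\log^2(1/t))$ as $t\to0$.
\end{lemma}

\bp If $G$ is a Lie group of dimension $d$, with exponential map $\exp:\mr^d\to G$, let $\ell(x)$ be the infimum of $1$ and all $|v|$ with $\exp v=x$. Then $\mu_G(B_t)\ge ct^d$.

In general, $G\cong\mr^d\times L$, where $L$ has a compact open subgroup $K$ \cite[Theorem 24.30]{HR}. Let $\zeta_1,\zeta_2,\dots$ list the characters of $K$. Put $\ell_0(y):=\sup_i2^{-i}|1-\zeta_i(y)|$ on $K$ and $\ell_0:=1$ off $K$, and let $\ell(v,y):=\max(\min(|v|,1),\ell_0(y))$. Only the measure estimate needs proof. Take $n=\lceil\log_2(4/t)\rceil$, and divide the circle into $M=\lceil7/t\rceil$ equal arcs. The characters $\zeta_1,\dots,\zeta_n$ then divide $K$ into at most $M^n$ cells. One cell has measure at least $M^{-n}\mu_L(K)$, and differences of its elements satisfy $\ell_0<t$. Hence $\mu_G(B_t)\ge ct^dM^{-n}$. \ep

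The next lemma is the key to compact support. It holds however slowly the subgroups become dense.

\begin{lemma}\label{gap}
The numbers $\delta_k:=\sup_{x\in\Gamma_{k+1}}\inf_{\lambda\in\Gamma_k}\ell(x-\lambda)$ satisfy $\sum_{k\ge k_0}\delta_k<\infty$.
\end{lemma}

\bp Fix $t_0<1$ with $B_{t_0}\subseteq G'$. For $t\le t_0$, let $p_k(t)\le s_{k_0}$ be the measure of the image of $\Gamma_k+B_t$ in $G'/\Gamma_{k_0}$. Weil's formula gives $p_{k_0}(t)\ge c\mu_G(B_t)$, with $1/c$ the measure of $\Gamma_{k_0}\cap(B_{t_0}-B_{t_0})$. Clearly $p_k(t)$ increases with $k$. If $\delta_k>2t$, then $\Gamma_k+B_t$ is disjoint from its translate by some $x\in\Gamma_{k+1}$, and so $p_{k+1}(t)\ge2p_k(t)$. Therefore
\[
\#\{k\ge k_0:\delta_k>2t\}\le\log_2\frac{s_{k_0}}{c\mu_G(B_t)}=O(\log^2(1/t)).
\]
It follows that $\sum_{k\ge k_0}\delta_k=\int_0^1\#\{k\ge k_0:\delta_k>u\}\,du<\infty$. \ep

Call a probability measure on $\Gamma_{k+1}$ {\it balanced} if its image in the compact group $\Gamma_{k+1}/\Gamma_k$ is the normalized Haar measure.

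\begin{lemma}\label{spl}
For $k\ge k_0$ there are compactly supported balanced measures $\pi_k$ on $\Gamma_{k+1}$, and probability densities $\sigma_k\in C_c(G)$ supported in $G'$, such that $\sigma_k=\pi_k*\sigma_{k+1}$, the supports of the $\sigma_k$ shrink to $\{0\}$, and
\begin{equation}\label{pu}
s_k\int_{\Lambda_k}\sigma_k(x-\lambda)\,d\lambda=\chi_{\Lambda_k+G'}(x),\qquad x\in G .
\end{equation}
If $G$ is a Lie group, the $\sigma_k$ can be chosen to be $C^\infty$.
\end{lemma}

\bp For large $k$ we have $\delta_k+2^{-k}<1$, and the set $\Gamma_{k+1}\cap B_{\delta_k+2^{-k}}$ maps onto $\Gamma_{k+1}/\Gamma_k$. By compactness there is a nonnegative $a_k\in C_c(\Gamma_{k+1})$, supported in this set, whose $\Gamma_k$-periodization is strictly positive. For the remaining $k$, choose such an $a_k$ without the restriction on its support. Dividing $a_k$ by its periodization and normalizing gives a balanced measure $\rho_k$ with a density in $C_c(\Gamma_{k+1})$.

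By Lemma \ref{gap}, the maxima of $\ell$ on the supports of the $\rho_k$ are summable. So a series of independent random variables with laws $\rho_j$, $j\ge k$, converges: its far tails lie in the compact set $\overline{B_{1/2}}$ and are Cauchy with respect to $\ell$. The law $\beta_k$ of the sum has compact support in $G'$, and $\beta_k=\rho_k*\beta_{k+1}$.

By density, a nontrivial character of $G'/\Gamma_k$ is trivial on $\Gamma_j$ but not on $\Gamma_{j+1}$ for some $j\ge k$. Its integral against $\rho_j$ is then zero, and so is its integral against $\beta_k$. Thus the image of $\beta_k$ in $G'/\Gamma_k$ is the normalized Haar measure, that is,
\begin{equation}\label{haar}
\mu_{\Gamma_k}*\beta_k=s_k^{-1}\mu_{G'} .
\end{equation}
Since $\rho_k\le C_k\mu_{\Gamma_{k+1}}$, we get $\beta_k\le C_ks_{k+1}^{-1}\mu_{G'}$. So $\beta_k$ has a bounded, compactly supported density.

Let $\tau_k$ be finitely supported probability measures on $\Gamma_{k+1}$ such that the maxima of $\ell$ on their supports are summable; the point mass at $0$ is allowed. Put
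\[
\pi_k:=\rho_k*\rho_k*\tau_k,\qquad\sigma_k:=\beta_k*\beta_k*\tau_k*\tau_{k+1}*\cdots .
\]
Then $\pi_k$ is balanced, $\sigma_k\in C_c(G)$, $\sigma_k=\pi_k*\sigma_{k+1}$, and the supports shrink to $\{0\}$. Also \eqref{haar} holds with $\sigma_k$ in place of $\beta_k$, which gives \eqref{pu}.

Finally let $G$ be a Lie group of dimension $d\ge1$, with $\ell$ as in the first part of the proof of Lemma \ref{len}. For $\ga\in\hg$ define $\xi=\xi(\ga)\in\mr^d$ by $(\exp v,\ga)=e^{i\xi\cdot v}$. Let $Z$ be a random vector with a $C^\infty$ density $b$ supported in the unit ball of $\mr^d$. By density, there are indices $k_0\le k(1)<k(2)<\cdots$ and random variables $Z_n$, taking finitely many values in $\Gamma_{k(n)+1}$, such that
\[
\ell\big(Z_n-\exp(2^{-n}Z)\big)\le e^{-n^2}.
\]
Let $\tau_{k(n)}$ be the law of $Z_n$, and let the other $\tau_k$ be the point mass at $0$. The summability requirement holds, and
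\[
|\widehat{\tau_{k(n)}}(\ga)|\le|\widehat b(2^{-n}\xi)|+|\xi|e^{-n^2}.
\]
For $4^n\le|\xi|<4^{n+1}$, the right-hand side is $O(|\xi|^{-M})$ for every $M$, uniformly in $n$. Hence $|\widehat{\sigma_k}|\le C_{k,M}(1+|\xi|)^{-M}|\widehat{\beta_k}|^2$. Since $\widehat{\beta_k}\in L^2(\hg)$, we may differentiate the inversion formula for $\sigma_k(x+\exp v)$ any number of times. \ep

\begin{thm}\label{exist}
Let $\{\Lambda_k\}$ be nested closed subgroups of $G$ with dense union. Let $k_0$ be sufficiently large, or any index for which $\Lambda_{k_0}$ is co-compact. Then there is a Parseval frame \eqref{one} with $r_k=1$, whose filters are bounded and satisfy {\rm(O)} with $\Theta_k=1$, and for which all $\phi_k$ and $\psi_k^{(m)}$ belong to $C_c(G)$. Moreover:
\begin{itemize}
\item[{\rm(i)}] If $G$ is a Lie group, all these functions can be chosen to be $C^\infty$.
\item[{\rm(ii)}] If the $\Lambda_k$ are lattices, there are finitely many wavelets on each level, and the filters are trigonometric polynomials. If also $s(\Lambda_k)\to\infty$ as $k\to-\infty$, there is a two-sided Parseval frame \eqref{sys} with the same properties.
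\end{itemize}
\end{thm}

\bp Put $\phi_k:=s_k^{1/2}\sigma_k$ and $c_k:=s_k/s_{k+1}$. Let $Y_k\ni0$ be a set of coset representatives for the open subgroup $\Lambda_k+\Gamma_{k+1}$ of $\Lambda_{k+1}$. Let $\{e_m\}$ be an orthonormal basis for $L^2(\pi_k)$ with $e_0=1$. For $y\in Y_k$ define
\[
\psi_k^{(y,m)}:=c_k^{1/2}\int T_{y+z}\phi_{k+1}\,e_m(z)\,d\pi_k(z).
\]
The pair $(y,m)=(0,0)$ gives $\phi_k$, and we take the other pairs as wavelets. These functions lie in $C_c(G)$, and they are $C^\infty$ when $\phi_{k+1}$ is. The relations \eqref{ref} hold with the bounded filters $c_k^{1/2}\int(-y-z,\ga)e_m(z)\,d\pi_k(z)$.

Since $\pi_k$ is balanced, $\mu_{\Gamma_k}*\pi_k$ is a multiple of $\mu_{\Gamma_{k+1}}$. Convolving with $\sigma_{k+1}$ and using \eqref{pu} shows that the factor is $1/c_k$. Summing over the cosets of $\Gamma_k$ in $\Lambda_k$, we see that $c_k\,\mu_{\Lambda_k}*\pi_k$ is the restriction of $\mu_{\Lambda_{k+1}}$ to $\Lambda_k+\Gamma_{k+1}$. For $f\in L^2(G)$ put $u(x):=\la f,T_x\phi_{k+1}\ra$. With $\Theta_k=1$, Parseval's identity in $L^2(\pi_k)$ gives
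\[
Q_k(F)+W_k(F)=\sum_{y\in Y_k}c_k\int_{\Lambda_k}\int|u(\lambda+y+z)|^2\,d\pi_k(z)\,d\lambda=\int_{\Lambda_{k+1}}|u|^2=Q_{k+1}(F).
\]

Now let $f\in C_c(G)$, and let $k$ be so large that $\supp f\subseteq\Lambda_k+G'$. By \eqref{pu},
\[
\|f\|^2-Q_k(F)=s_k\int_{\Lambda_k}\int_G\big|f(\lambda+z)-\la f,T_\lambda\sigma_k\ra\big|^2\sigma_k(z)\,dz\,d\lambda .
\]
As $k\to\infty$, the squared difference tends to $0$ uniformly for $z\in\supp\sigma_k$, and it vanishes unless $\lambda+z$ lies in a fixed compact set. By \eqref{pu} again, $Q_k(F)\to\|f\|^2$. Hence $Q_\infty=\|\cdot\|^2$, and Lemmas \ref{step} and \ref{up} give (O) and (U). Condition (L) is trivial for \eqref{one}, so Theorem \ref{main} applies. This also proves (i).

For lattices we have $G'=G$, $Y_k=\{0\}$ and $\dim L^2(\pi_k)<\infty$, which gives the first part of (ii). For $k<k_0$, continue the construction with any finitely supported balanced measures $\pi_k$ and $\sigma_k:=\pi_k*\sigma_{k+1}$. Then \eqref{pu} holds for all $k$. It shows that $0\le\sigma_k\le1/s_k$, so
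\[
\Delta_k(x)=s_k\sum_{\lambda\in\Lambda_k}\sigma_k(x-\lambda)^2\le1/s_k .
\]
Thus \eqref{L'} holds if $s_k\to\infty$ as $k\to-\infty$. \ep

\section{Frames generated by characteristic functions}\label{s5}

Our first example concerns a group without proper co-compact closed subgroups.

\begin{ex}
Let $G=\hg=\mq_p$, with $\mu_G(\mz_p)=1$. For $k\ge0$, let $\Lambda_k:=p^{-k}\mz_p$ carry the restriction of $\mu_G$. Then $N_k=p^k\mz_p$ has total mass $1$, and $D_k$ consists of $p$ points of mass $1/p$. Put
\[
\Phi_k=H_{k+1}:=\chi_{p^{-k}\mz_p},\qquad G_{k+1}^{(0)}:=1-H_{k+1},\qquad G_{k+1}^{(m)}(\ga):=(-mp^{-k-1},\ga),
\]
where $m=1,\dots,p-1$. On each coset of $N_k$, one of $H_{k+1},G_{k+1}^{(0)}$ equals $1$ and the other vanishes. The remaining filters are unimodular multiples of the nontrivial characters of $D_k$. So (O) with $\Theta_k=1$ is Parseval's identity on $D_k$. With $\Omega=\mz_p$ in \eqref{vk} we get $v_k=\Phi_k\to1$. By Corollary \ref{uep}, the system \eqref{one} with $k_0=0$ is a Parseval frame. The generators $\psi_k^{(m)}$ are compactly supported and invariant under $p^{k+1}\mz_p$. The integrals over $\Lambda_k$ are therefore finite sums, and after rescaling we have a discrete Parseval frame for $L^2(\mq_p)$. \ep
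\end{ex}

The last example, which goes back to Bownik and Rzeszotnik \cite{BRz}, shows that Corollary \ref{lat} has no direct analogue when $r_k$ is unbounded. This is why the weights in Theorem \ref{main} are given by \eqref{theta} and not by the fundamental function.

\begin{ex}
Partition $G=\mz$ into progressions $a_n+2^{n+1}\mz$, $n\ge1$, by choosing $a_n$ at each step to be an uncovered integer of least modulus. Let $\Lambda_k:=2^{-k}\mz$ for $k\le0$ and $\Lambda_k:=\mz$ for $k\ge0$. Take the single wavelet $\chi_{\{a_n\}}$ on level $-n-1$, and no others. Let $\phi_k$ consist of the functions $\chi_{\{a\}}$, where $a$ runs through representatives of those cosets of $\Lambda_k$ that are not covered by the progressions on levels $j\ge k$. Each entry of $\phi_k$ and $\psi_k$ is a $\Lambda_{k+1}$-translate of an entry of $\phi_{k+1}$, so \eqref{ref} holds. The system \eqref{sys} is an orthonormal basis, and $Q_k=\sum_{j<k}W_j$ for $\Theta_k=I$. Thus (O), (U) and (L) hold with $\Theta_k=I$. Nevertheless
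\[
\sum_ks_k^{-1}|\Psi_k|^2=\sum_{n\ge1}2^{-n-1}=\frac12 .
\]
\ep
\end{ex}

\end{document}
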